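\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LR}{\mathit{LR}}
\newcommand{\LLR}{L_{\LR}}
\newcommand{\CE}{\mathit{CE}}
\newcommand{\QCE}{Q_{\CE}}
\newcommand{\Env}{\mathit{Env}}
\newcommand{\alts}{\mathit{alts}}
\newcommand{\FV}{\mathit{FV}}
\newcommand{\ari}{\mathrm{ar}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\unf}{\mathrm{unf}}
\newcommand{\isc}{\mathit{is}_c}
\newcommand{\tletrec}{\mathtt{letrec}}
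\newcommand{\tseq}{\mathtt{seq}}
\newcommand{\tcase}{\mathtt{case}}
\newcommand{\tof}{\mathtt{of}}
\newcommand{\ttrue}{\mathtt{True}}
\newcommand{\lrec}[2]{\tletrec~#1~\mathtt{in}~#2}
\newcommand{\hole}{[\cdot]}
\newcommand{\den}[1]{[\![#1]\!]}
\newcommand{\con}{{\downarrow}}
\newcommand{\ev}{{\Downarrow}}
\newcommand{\no}{\xrightarrow{\LR}}
\newcommand{\lec}{\le_{\LR}}
\newcommand{\simc}{\sim_{\LR}}
\newcommand{\leb}{\preccurlyeq_{\LR,\QCE}}
\newcommand{\lei}{\le_{\LR,\QCE}}
\newcommand{\leu}{\preccurlyeq_{\LR,\sim}}

\begin{document}

\title[Simulation in the Call-by-Need Lambda-Calculus: A Short Proof]
{A Short Proof that Similarity is Contextual Approximation in the Call-by-Need
Lambda-Calculus with Letrec, Case, Constructors, and Seq}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schmidt-Schau{\ss}, Sabel and Machkasova proved that applicative similarity
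coincides with contextual approximation in LR, a call-by-need lambda calculus
with letrec, case, constructors and seq. Their proof passes through three
further calculi and uses infinitary rewriting and Howe's method. This paper
gives a short, self-contained proof of the same theorem.

Expressions are interpreted as sets of finite observations, each with a cost.
Evaluation is charged as if nothing were shared, so letrec is an ordinary least
fixpoint. Every beta-, case- or seq-step of call-by-need evaluation lowers the
cost, and the other steps leave the denotation unchanged. One logical relation
between observations and expressions then yields both adequacy of the model and
soundness of similarity.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection*{Motivation}
The calculus $\LLR$ of \cite{SSS08} is an untyped core of Haskell, with
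recursive bindings, lazy data, the operator $\tseq$, and a small-step reduction
that shares work. An expression $s$ \emph{contextually approximates} $t$ if $t$
terminates in every program context in which $s$ does. Correctness of program
transformations is stated in these terms, but contexts are awkward to quantify
over. \emph{Applicative similarity} \cite{Abr90} asks for much less: evaluate
both expressions, apply the results to an argument or select a component, and
repeat.

Schmidt-Schau{\ss}, Sabel and Machkasova \cite{SSM15} showed that the two
preorders agree in $\LLR$, even if the test arguments are built only from
$\Omega$, constructors and letrec-free abstractions. The difficulty is that
call-by-need reduction rewrites and rearranges cyclic environments, which does
not fit Howe's method \cite{How96}. They therefore unfold expressions into
infinite trees and prove a standardization theorem for infinite developments.
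This connects $\LLR$ with a call-by-name letrec calculus, which they translate
into a letrec-free calculus by multi-fixpoint combinators. There they apply
Howe's method, and finally they transfer the result back. The argument occupies
most of a fifty-page paper.

\subsection*{Our Contribution}
We prove the Main Theorem of \cite[Sect.~7]{SSM15}, for the same reduction, the
same tests, and open expressions. The proof has three steps.
\begin{enumerate}
\item We interpret expressions in a graph model that counts eliminations.
  Rearranging environments and copying values are identities between least
  fixpoints. A contraction in a needed position lowers the cost, even inside a
  cyclic binding (Lemma~\ref{lem:delay}).
\item We relate the observations of the model to closed expressions. The
  induced relation on open expressions is compatible with all constructs
  (Lemma~\ref{lem:compat}). Together with the first step, this shows that an
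  expression converges exactly if its denotation is nonempty
  (Theorem~\ref{thm:adequacy}).
\item The relation is defined by applying and selecting, so similarity is
  contained in it. Continuity accounts for the restricted test arguments.
\end{enumerate}
The first step takes the place of infinite trees and standardization. The second
takes the place of Howe's method and the translations. The only auxiliary
reduction is a two-rule evaluation by substitution, and the only results used
without proof are the fixpoint theorems of Kleene and Knaster--Tarski.

The inductive variant of similarity and similarity up to contextual equivalence
are covered as well. The further results of \cite{SSM15} on isomorphisms between
calculi are not needed here, and we do not reprove them.

\subsection*{Related Work}
The theorem was first proved in \cite{SSM10} for the calculus without
constructors, $\tcase$ and $\tseq$. The infinite-tree method of \cite{SSM15}
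goes back to \cite{Sch07}. We know of no other proof for $\LLR$.

The ingredients of our proof are known. What we contribute is their combination
and the direct treatment of the reduction of $\LLR$. The closest work in method
is that of Pitts \cite{Pit97}. He observed that Plotkin's logical relation
between semantics and syntax, the usual tool for adequacy (cf.\ \cite{Plo77}),
also proves that applicative bisimilarity is contextual equivalence in the lazy
lambda calculus. Sect.~\ref{sec:logrel} and Lemma~\ref{lem:upward} adapt his
argument. We use a graph model in the style of \cite{Sco76,Eng81,Plo93}, so that
the relation is defined by induction on finite observations and no recursive
domain equation has to be solved. Relations of this kind are also used for
compiler correctness in \cite{SHCS26}.

The idea of proving termination of lazy evaluation with a resource-sensitive
semantics is due to Launchbury \cite{Lau93}. Nakata and Hasegawa \cite{NH09}
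adapt it to a cyclic lambda calculus, and reach its reduction semantics through
an equivalent natural semantics. Breitner \cite{Bre18} gives a rigorous,
machine-checked adequacy proof for Launchbury's natural semantics. These proofs
compare a standard with a resourced model and do not treat similarity. We use a
single model and no natural semantics. For non-recursive sharing, Kesner
\cite{Kes16} obtains a decreasing measure from non-idempotent intersection types
(see also \cite{KRV18}). Our cost plays the role of that measure.

Counting call-by-name steps, and moving a unit of cost through strict contexts,
are familiar from Sands' theory of cost equivalence \cite{San95}. The theories
in \cite{MS99,HH19} describe the actual cost of call-by-need. We need only an
upper bound, and so our model can ignore sharing.

\subsection*{Outline}
Sect.~\ref{sec:calculus} defines $\LLR$ and the preorders.
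Sect.~\ref{sec:model} introduces the model and Sect.~\ref{sec:logrel} the
logical relation. Adequacy is proved in Sect.~\ref{sec:adequacy} and the main
theorem in Sect.~\ref{sec:similarity}. Sect.~\ref{sec:conclusion} concludes.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Call-by-Need Calculus \texorpdfstring{$\LLR$}{LR}}
\label{sec:calculus}
This section recalls the notions of \cite{SSM15} that occur in the theorem.

\subsection{Syntax and Normal Order Reduction}
Constructors $c$ have arities $\ari(c)$ and are partitioned into finite types
$T$. One of the constants is $\ttrue$.

\begin{definition}[Expressions]
Expressions are given by
\begin{align*}
r,s,t,u ::={}& x \mid (s~t) \mid \lambda x.s \mid (c~s_1\ldots s_{\ari(c)})
   \mid (\tseq~s~t) \mid (\tcase_T~s~\tof~\alts)\\
 &\mid (\lrec{x_1=s_1,\ldots,x_n=s_n}{t}),
\end{align*}
where $\alts$ has one alternative $(c~\vec z\to r)$ for each constructor $c$ of
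$T$. A \emph{value} $v$ is an abstraction or a constructor application. A
\emph{context} $C$ is an expression with one hole, which may capture variables.
\emph{Frames} and \emph{$A$-contexts} are given by
\[
F ::= (\hole~u) \mid (\tseq~\hole~u) \mid (\tcase_T~\hole~\tof~\alts),
\qquad A ::= \hole \mid F[A].
\]
\end{definition}

The bindings of a $\tletrec$, written $\Env$ or $\vec x=\vec s$, are unordered
and mutually recursive. A $\tletrec$ with no bindings stands for its body. We
work up to $\alpha$-equivalence and keep bound variables distinct from each
other and from free ones. Let $\Omega=(\lambda x.x~x)~(\lambda x.x~x)$. As an
auxiliary notion we define \emph{contraction}:
\begin{gather*}
(\lambda x.r)~u \;\rhd\; r[u/x], \qquad\qquad \tseq~v~u \;\rhd\; u,\\
\tcase_T~(c~\vec u)~\tof\ldots(c~\vec z\to r)\ldots \;\rhd\; r[\vec u/\vec z].
\end{gather*}
An expression $F[v]$ that is not one of these left-hand sides is a \emph{clash}.

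Every expression is uniquely of the form $A[h]$, where the \emph{head} $h$ is a
variable, a value or a $\tletrec$-expression. The next redex is found by
following heads through the outermost bindings.

\begin{definition}[Needed Chain]
Write $s$ as $\lrec{\Env}{t}$, where $\Env$ is empty exactly if $s$ is not a
$\tletrec$-expression. The \emph{needed chain} of $s$ is the unique sequence
\[
t=A_0[x_1],\quad x_1=A_1[x_2],\quad\ldots,\quad x_k=A_k[h]
\qquad(\text{just } t=A_0[h] \text{ if } k=0)
\]
that consists of the body and $k\ge0$ distinct bindings of $\Env$, and in which
$h$ is a value, a $\tletrec$-expression, a free variable of $s$, or one of
$x_1,\ldots,x_k$.

A \emph{reduction context} $R$ is a context of the form $A$, or
$\lrec{\Env}{A}$, or
\[
\lrec{x_1=A_1[x_2],\ldots,x_{j-1}=A_{j-1}[x_j],\;x_j=A_j,\;\Env}{A_0[x_1]}
\qquad(j\ge1).
\]
\end{definition}

\begin{definition}[Normal Order Reduction]\label{def:no}
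Consider the needed chain of $s$. Let $j$ be the largest index with
$A_j\neq\hole$, and let $F$ be the innermost frame of $A_j$. If there is no such
index, let $j=0$ and leave $F$ undefined. Let $g$ be the subexpression in the
hole of $A_j$, so $g=h$ if $j=k$, and $g=x_{j+1}$ otherwise. A step $s\no s'$
rewrites $s$ as follows.
\begin{enumerate}
\item Let $h=\lrec{\Env'}{r}$.
 \begin{itemize}
 \item (lapp), (lseq), (lcase): If $A_k\neq\hole$, then $F[h]$ becomes
   $\lrec{\Env'}{F[r]}$.
 \item (llet): If $A_k=\hole$, then $h$ becomes $r$, and $\Env'$ is added to
   $\Env$.
 \end{itemize}
\item Let $h$ be a value $v$, and $A_k\ne\hole$.
 \begin{itemize}
 \item (lbeta): $F[v]=(\lambda x.r)~u$ becomes $\lrec{x=u}{r}$.
 \item (seq-c): $F[v]=\tseq~v~u$ becomes $u$.
 \item (case-c): $F[v]=\tcase_T~(c~\vec u)~\tof\ldots(c~\vec z\to r)\ldots$
   becomes $\lrec{\vec z=\vec u}{r}$.
 \end{itemize}
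\item Let $h$ be a value $v$, and $j<k$. The chain then ends with
 $x_{j+1}=x_{j+2},\ldots,x_k=v$.
 \begin{itemize}
 \item (cp): If $v$ is an abstraction, then the occurrence $g$ becomes $v$.
 \item (seq-in/e): If $v=c~\vec u$, then $F[g]=\tseq~g~u'$ becomes $u'$.
 \item (case-in/e): If $v=c~\vec u$, then
   $F[g]=\tcase_T~g~\tof\ldots(c~\vec z\to r)\ldots$ becomes
   $\lrec{\vec z=\vec y}{r}$ with fresh $\vec y$, and the binding
   $x_k=c~\vec u$ becomes $x_k=c~\vec y,\ \vec y=\vec u$.
 \end{itemize}
\end{enumerate}
The steps of group (1) and (cp) are \emph{administrative}, and the others are
\emph{proper}. The expression $s$ is a \emph{weak head normal form} (WHNF) if
all $A_i$ are empty, $h$ is a value, and either $k=0$ or $h$ is a constructor
application. We write $s\con w$ if $s$ reduces to the WHNF $w$, and $s\con$
($s$ \emph{converges}) if there is such a $w$.
\end{definition}

\begin{remark}\label{rem:stuck}
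This is the reduction of \cite[Sect.~3.1]{SSM15}. The labeling algorithm given
there walks along the needed chain and stops at $h$, failing if $h$ is one of
the $x_i$. The ``in'' and ``e'' variants of a rule, which act on the body and on
a binding respectively, are stated together above. By inspection, if $s$ is
irreducible and not a WHNF, then either $h$ is a variable, or $h$ is a value and
$F[h]$ is a clash.
\end{remark}

\subsection{Contextual Approximation and Similarity}

\begin{definition}[Contextual Approximation]
We write $s\lec t$ if $C[s]\con$ implies $C[t]\con$ for all contexts $C$, and
$s\simc t$ if $s\lec t$ and $t\lec s$.
\end{definition}

Clearly $\lec$ is a precongruence.

\begin{definition}[Tests]
The set $\CE$ is generated by
$r::=\Omega\mid\lambda x.s\mid(c~r_1\ldots r_{\ari(c)})$, where $\lambda x.s$ is
closed and letrec-free. The set $\QCE$ consists of the frames $(\hole~r)$ with
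$r\in\CE$ and, for all constructors $c$ and $1\le i\le\ari(c)$, the frames
\[
\pi_{c,i}=\tcase_T~\hole~\tof\ldots(c~\vec z\to z_i)\ldots,\qquad
\isc=\tcase_T~\hole~\tof\ldots(c~\vec z\to\ttrue)\ldots,
\]
whose other alternatives have right-hand side $\Omega$. A \emph{$\CE$-test} is a
composition of $n\ge0$ frames from $\QCE$. A \emph{test} is defined likewise,
but with arbitrary closed arguments $r$.
\end{definition}

From now on $\sigma$ and $\theta$ denote substitutions that map every variable
to a closed expression. We call $\theta$ a \emph{$\CE$-substitution} if all its
values lie in $\CE$.

\begin{definition}[Similarity]
\emph{Similarity} $\leb$ is the greatest relation $\eta$ on closed expressions
with the following property: if $s\mathrel\eta t$ and $s\con w$, then $t\con w'$
for some $w'$ with $Q[w]\mathrel\eta Q[w']$ for all $Q\in\QCE$.

Its inductive variant $s\lei t$ holds for closed $s,t$ if $K[s]\con$ implies
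$K[t]\con$ for all $\CE$-tests $K$. The \emph{open extension} $\eta^o$ of a
relation $\eta$ relates $s$ and $t$ if $s\sigma\mathrel\eta t\sigma$ for all
$\sigma$.
\end{definition}

Our goal is the equation ${\lec}={\leb^o}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Graph Model with Costs}\label{sec:model}
In this section we interpret expressions as sets of tokens. A token $(p,n)$ says
that a value with property $p$ is reached at cost at most $n$. The property
$\star$ holds of every value, $a\mapsto b$ describes the result of an
application, and $c(\vec a)$ describes the components of a constructor
application.

\begin{definition}
\emph{Shapes} and \emph{tokens} are defined by simultaneous induction. A token
is a pair $(p,n)$ of a shape $p$ and a \emph{cost} $n\in\mathbb N$. Shapes are
given by
\[
p ::= \star \mid a\mapsto b \mid c(a_1,\ldots,a_{\ari(c)}),
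\]
where $a,b,a_i$ always denote finite, possibly empty, sets of tokens. For a set
$d$ of tokens let
\[
d+m=\{(p,n+m)\mid(p,n)\in d\},\qquad
\overline d=\bigcup_{m\ge0}(d+m),\qquad
\sh(d)=\{p\mid\exists n:(p,n)\in d\}.
\]
Let $D=\{d\mid d+1\subseteq d\}$. A \emph{valuation} $\rho$ maps variables to
elements of $D$, and $\bot$ is the valuation with constant value $\emptyset$.
\end{definition}

Under inclusion $D$ is a complete lattice whose joins are unions. Each $d\in D$
is the directed union of the sets $\overline a$ with $a\subseteq d$. Valuations
and tuples are ordered pointwise. A map is \emph{continuous} if it is monotone
and preserves directed unions.

\begin{definition}[Denotation]\label{def:den}
The set $\den s\rho\in D$ is defined by
\begin{align*}
\den x\rho&=\rho(x),\\
\den{\lambda x.s}\rho&=\bigl(\{\star\}\cup
  \{a\mapsto b\mid b\subseteq\den s\rho[x:=\overline a]\}\bigr)\times\mathbb N,\\
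\den{c~\vec s}\rho&=\bigl(\{\star\}\cup
  \{c(\vec a)\mid a_i\subseteq\den{s_i}\rho\text{ for all }i\}\bigr)
  \times\mathbb N,\\
\den{F[s]}\rho&=\bigcup_{(p,n)\in\den s\rho}\bigl(\out_\rho(F,p)+n+1\bigr),\\
\den{\lrec{\Env}{t}}\rho&=\den t\rho_{\Env}.
\end{align*}
Here $\out_\rho(F,p)$ is empty except in the following cases:
\begin{align*}
\out_\rho\bigl((\hole~u),\ a\mapsto b\bigr)&=\overline b
   \qquad\text{if }a\subseteq\den u\rho,\\
\out_\rho\bigl((\tseq~\hole~u),\ \star\bigr)&=\den u\rho,\\
\out_\rho\bigl((\tcase_T~\hole~\tof\ldots(c~\vec z\to r)\ldots),\ c(\vec a)\bigr)
  &=\den r\rho[z_i:=\overline{a_i}]_i.
\end{align*}
For $\Env=(\vec x=\vec s)$, the valuation $\rho_{\Env}$ is
$\rho[\vec x:=\vec d]$, where $\vec d$ is the least solution of
$\vec d=\den{\vec s}\rho[\vec x:=\vec d]$. By Kleene's theorem it is the union
of the \emph{approximants} $\rho_0=\rho[\vec x:=\vec\emptyset]$ and
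$\rho_{n+1}=\rho[\vec x:=\den{\vec s}\rho_n]$.

We write $\den s$ for $\den s\bot$, and $s\equiv t$ if $\den s\rho=\den t\rho$
for all $\rho$.
\end{definition}

The definition is justified together with the first part of the next lemma.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item $\den s\rho$ is continuous in $\rho$ and depends only on the values of
  $\rho$ on $\FV(s)$. Moreover
  $\den{s[\vec t/\vec x]}\rho=\den s\rho[\vec x:=\den{\vec t\,}\rho]$, and
  $\equiv$ is a congruence.
\item For each $A$-context $A$ there are maps $A_\rho:D\to D$ with
  $\den{A[s]}\rho=A_\rho(\den s\rho)$ for all $s$. The set $A_\rho(d)$ is
  monotone in $\rho$ and $d$, and
  \[ A_\rho(\emptyset)=\emptyset,\qquad A_\rho(d+1)=A_\rho(d)+1. \]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We use structural induction. In the clauses for values and frames, a token
enters the result because finitely many tokens belong to denotations of the
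immediate subexpressions. Hence these clauses are continuous in those
denotations. For $\tletrec$, each approximant is continuous in $\rho$, and so is
their union. The remaining claims hold because each clause uses its
subexpressions only through their denotations, and changes $\rho$ only at the
variables it binds.

(2) For one frame take $d\mapsto\bigcup_{(p,n)\in d}(\out_\rho(F,p)+n+1)$. The
stated properties are preserved by composition.
\end{proof}

For $\Env=(\vec x=\vec s)$, the \emph{unfolding} $\unf(\Env,t)$ arises from $t$
by simultaneously substituting $\lrec{\Env}{s_i}$ for each $x_i$.

\begin{lemma}\label{lem:laws}
The following laws hold.
\begin{enumerate}
\item If $F[v]\rhd r$, then $\den{F[v]}\rho=\den r\rho+1$. If $F[v]$ is a clash,
  then $\den{F[v]}\rho=\emptyset$.
\item $\lrec{\Env}{t}\equiv\unf(\Env,t)$. If no $x_i$ is free in $\vec u$, then
  $\lrec{\vec x=\vec u}{t}\equiv t[\vec u/\vec x]$.
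\item $F[\lrec{\Env}{r}]\equiv\lrec{\Env}{F[r]}$.
\item $\lrec{\Env}{(\lrec{\Env'}{r})}\equiv\lrec{\Env,\Env'}{r}$, and\\
  $\lrec{\Env,x=(\lrec{\Env'}{r})}{t}\equiv\lrec{\Env,\Env',x=r}{t}$.
\item Let $s$ be a $\tletrec$-expression with bindings
  $y_1=y_2,\ldots,y_{m-1}=y_m,\ y_m=v$, where $m\geq1$. Suppose that its body,
  or the right-hand side of another of its bindings, is $A[y_1]$. If $s'$ has
  $A[v]$ in that place, then $s\equiv s'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $\den v\rho=P\times\mathbb N$ for a set $P$ of shapes, we have
$\den{F[v]}\rho=e+1$ with $e=\bigcup_{p\in P}\out_\rho(F,p)$. For a clash $e$ is
empty, and for $\tseq~v~u$ it is $\den u\rho$. For $(\lambda x.r)~u$ it is the
union of the sets $\den r\rho[x:=\overline a]$ over all $a\subseteq\den u\rho$,
which is $\den{r[u/x]}\rho$ by Lemma~\ref{lem:basic}(1). The same argument, with
one set $a_i$ for each component, applies to $\tcase$.

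(2) We have $\den{\lrec{\Env}{s_i}}\rho=\den{s_i}\rho_{\Env}=\rho_{\Env}(x_i)$.
In the non-recursive case $\rho_{\Env}(x_i)=\den{u_i}\rho$. Now apply
Lemma~\ref{lem:basic}(1).

(3) The variables bound by $\Env$ are not free in $F$, so
$\out_{\rho_{\Env}}(F,p)=\out_\rho(F,p)$.

(4) This is Beki\'c's lemma \cite{Bek84}. Write the merged system as
$X=f(X,Y)$, $Y=f'(X,Y)$, where $Y$ stands for the variables of $\Env'$. The
nested expression uses the least solution $H(X)$ of $Y=f'(X,Y)$ and the least
solution $X_0$ of $X=f(X,H(X))$. The pair $(X_0,H(X_0))$ solves the merged
system. Any solution $(X,Y)$ satisfies $H(X)\subseteq Y$, hence
$f(X,H(X))\subseteq X$, hence $X_0\subseteq X$ and $H(X_0)\subseteq Y$. So both
sides evaluate their bodies in the same valuation.

(5) A valuation that solves the listed bindings gives $y_1$ and $v$ the same
denotation, and hence also $A[y_1]$ and $A[v]$. Both systems contain these
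bindings. So they have the same solutions, and the two bodies agree on them.
\end{proof}

The next lemma is the reason for recording costs. A contraction in a needed
binding lowers the cost of the whole expression, whatever cycles pass through
that binding.

\begin{lemma}\label{lem:delay}
If $R$ is a reduction context and $u\rhd r$, then
$\den{R[u]}\subseteq\den{R[r]}+1$.
\end{lemma}
\begin{proof}
If $R$ is $A$ or $\lrec{\Env}{A}$, then equality holds by
Lemmas~\ref{lem:laws}(1) and~\ref{lem:basic}(2). Otherwise the hole lies in the
binding $x_j=A_j$ of a chain $A_0[x_1],\ x_1=A_1[x_2],\ldots,x_j=A_j$. Let
$\rho$ and $\rho'$ be the least solutions, over $\bot$, of the outermost
bindings of $R[u]$ and $R[r]$. In every valuation the denotation of $u$ is
contained in that of $r$, so $\rho\subseteq\rho'$. Therefore
\[
\rho(x_j)=(A_j)_\rho(\den r\rho+1)\subseteq(A_j)_{\rho'}(\den r\rho')+1
=\rho'(x_j)+1 .
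\]
By Lemma~\ref{lem:basic}(2), an inclusion
$\rho(x_{i+1})\subseteq\rho'(x_{i+1})+1$ implies
$\den{A_i[x_{i+1}]}\rho\subseteq\den{A_i[x_{i+1}]}\rho'+1$. For $i\geq 1$ this
says $\rho(x_i)\subseteq\rho'(x_i)+1$, and for $i=0$ it is the claim. So we
conclude by descending from $i=j-1$ to $i=0$.
\end{proof}

\begin{example}
The inclusion can be strict. The expression
$\lrec{x=(\lambda y.y)~\ttrue}{\tseq~x~x}$ denotes $\den\ttrue+3$, since each
use of $x$ pays for the application. One (lbeta)-step inside the binding leads
to an expression that denotes $\den\ttrue+1$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Logical Relation}\label{sec:logrel}
In this section we say when a closed expression has the property described by a
shape. Costs are ignored, and expressions are evaluated by substitution.

\begin{definition}
On closed expressions let
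\[
A[u]\leadsto A[r]\quad\text{if }u\rhd r,\qquad\qquad
A[\lrec{\Env}{t}]\leadsto A[\unf(\Env,t)].
\]
We write $t\ev v$ if $t\leadsto^*v$ for a value $v$, and $t\ev$ if there is such
a $v$.
\end{definition}

The relation $\leadsto$ is deterministic and closed under closed frames, and
values are irreducible. By Lemmas~\ref{lem:basic}(2) and~\ref{lem:laws}(1,2),
\begin{equation}\label{eq:ev}
t\ev v\quad\text{implies}\quad\den t=\den v+m\neq\emptyset
\text{ for some }m\ge 0.
\end{equation}
Also $\Omega\rhd\Omega$, so $\den\Omega=\den\Omega+1$. Thus $\den\Omega$ has no
token of least cost, and $\den\Omega=\emptyset$.

\begin{definition}[Logical Relation]
For closed $t$ we define $t\Vdash p$ by induction on the shape $p$. For a set
$d$ of tokens, $t\Vdash d$ means that $t\Vdash p$ for all $p\in\sh(d)$.
\[
\begin{array}{lcl}
t\Vdash\star&\text{iff}&t\ev,\\
t\Vdash a\mapsto b&\text{iff}&t\ev v,\text{ and }(v~r)\Vdash b
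   \text{ for all closed }r\text{ with }r\Vdash a,\\
t\Vdash c(\vec a)&\text{iff}&t\ev(c~\vec t\,),\text{ and }t_i\Vdash a_i
   \text{ for all }i.
\end{array}
\]
Let $\sigma\Vdash\rho$ mean that $\sigma(x)\Vdash\rho(x)$ for all $x$. For
arbitrary expressions $s,t$ we define
\[
s\lhd t\quad\text{iff}\quad
\sigma\Vdash\rho\text{ implies }t\sigma\Vdash\den s\rho,
\text{ for all }\sigma,\rho.
\]
\end{definition}

Whether $t\Vdash p$ holds depends only on the value of $t$. So $\Vdash$ is
invariant under $\leadsto$ in both directions, which we use without mention.

\begin{lemma}[Compatibility]\label{lem:compat}
We have $x\lhd x$. If $s$ and $s'$ have the same outermost construct with the
same binders, and their corresponding immediate subexpressions are related by
$\lhd$, then $s\lhd s'$. Consequently $\lhd$ is reflexive, and $s\lhd t$ implies
$C[s]\lhd C[t]$.
\end{lemma}
\begin{proof}
Let $\sigma\Vdash\rho$. We show $s'\sigma\Vdash\den s\rho$, and mark the
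subexpressions of $s'$ with primes. For variables and constructor applications
the claim is immediate from the definitions.

\emph{Abstraction}, $s=\lambda x.t$. The value $s'\sigma$ satisfies $\star$. Let
$b\subseteq\den t\rho[x:=\overline a]$ and $r\Vdash a$. Then
$\sigma[x:=r]\Vdash\rho[x:=\overline a]$, so
$(s'\sigma~r)\leadsto t'\sigma[x:=r]\Vdash b$.

\emph{Frame}, $s=F[t]$ and $s'=F'[t']$. Let $p\in\sh(\den t\rho)$ with
$\out_\rho(F,p)\neq\emptyset$. Then $t'\sigma\Vdash p$, so $t'\sigma\ev v$ for
some $v\Vdash p$, and $s'\sigma\leadsto^*(F'\sigma)[v]$. It suffices to show
$(F'\sigma)[v]\Vdash\out_\rho(F,p)$.
\begin{itemize}
\item If $F=(\hole~u)$, then $p=a\mapsto b$ with $a\subseteq\den u\rho$. Hence
  $u'\sigma\Vdash a$ and $(v~u'\sigma)\Vdash b$.
\item If $F=(\tseq~\hole~u)$, then
  $(F'\sigma)[v]\leadsto u'\sigma\Vdash\den u\rho$.
\item If $F$ is a $\tcase$-frame, then $p=c(\vec a)$ and $F$ has an alternative
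  $(c~\vec z\to r)$. Hence $v=c~\vec u$ with $u_i\Vdash a_i$, and
  $(F'\sigma)[v]\leadsto r'\sigma[\vec z:=\vec u]
  \Vdash\den r\rho[z_i:=\overline{a_i}]_i$.
\end{itemize}

\emph{Letrec}, $s=\lrec{\Env}{t}$ with $\Env=(\vec x=\vec s)$. Let $\sigma'$
agree with $\sigma$, except that $\sigma'(x_i)=(\lrec{\Env'}{s_i'})\sigma$. Then
$s'\sigma\leadsto t'\sigma'$ and $\sigma'(x_i)\leadsto s_i'\sigma'$. Consider
the approximants $\rho_n$ of $\rho_{\Env}$. Clearly $\sigma'\Vdash\rho_0$. If
$\sigma'\Vdash\rho_n$, then $s_i'\sigma'\Vdash\den{s_i}\rho_n=\rho_{n+1}(x_i)$,
and so $\sigma'\Vdash\rho_{n+1}$. Every token of $\rho_{\Env}$ occurs in some
approximant. Hence $\sigma'\Vdash\rho_{\Env}$, and
$t'\sigma'\Vdash\den t\rho_{\Env}$.

The last two claims follow by induction on expressions and on contexts.
\end{proof}

\begin{proposition}\label{prop:logrel}\leavevmode
\begin{enumerate}
\item For closed $t$, we have $\den t\neq\emptyset$ iff $t\ev$.
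\item If $s\lhd t$ and $\den{C[s]}\neq\emptyset$, then $\den{C[t]}\neq\emptyset$.
\item If $\sh(\den s\rho)\subseteq\sh(\den t\rho)$ for all $\rho$, then
  $s\lhd t$. In particular, $s\lhd t$ and $t\lhd s$ hold if $s\equiv t$, or
  $s\rhd t$, or $s\ev t$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\sigma$ map every variable to $\Omega$. Then $\sigma\Vdash\bot$, and
$\den{u\sigma}=\den u$ for all $u$.

(1) From $t\lhd t$ we get $t\Vdash\den t$, so $\den t\neq\emptyset$ implies
$t\ev$. The converse is \eqref{eq:ev}.

(2) From $C[s]\lhd C[t]$ we get $C[t]\sigma\Vdash\den{C[s]}$. So $C[t]\sigma\ev$,
and $\den{C[t]}\neq\emptyset$ by \eqref{eq:ev}.

(3) The first claim follows from $t\lhd t$. The second then follows from
Lemma~\ref{lem:laws}(1) and \eqref{eq:ev}, since $\sh(d+m)=\sh(d)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Adequacy for Normal Order Reduction}\label{sec:adequacy}
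In this section we show that an expression, open or closed, converges in $\LLR$
exactly if its denotation is nonempty. We use the notation of
Definition~\ref{def:no}, which is not needed afterwards.

\begin{lemma}\label{lem:steps}
Let $s\no s'$. If the step is administrative, then $s\equiv s'$. If it is
proper, then $s\equiv R[u]$ and $s'\equiv R[u']$ for some reduction context $R$
and some $u\rhd u'$.
\end{lemma}
\begin{proof}
The administrative steps are instances of Lemma~\ref{lem:laws}(3--5). For a
proper step, obtain $R$ from $s'$ by putting a hole in place of the expression
that replaced $F[g]$. This is a reduction context.

For (lbeta), (seq-c) and (case-c) we have $s=R[F[v]]$. For (seq-in/e) we have
$s=R[F[g]]\equiv R[F[v]]$ by Lemma~\ref{lem:laws}(5). For (case-in/e),
Lemma~\ref{lem:laws}(2) gives $c~\vec u\equiv\lrec{\vec y=\vec u}{c~\vec y}$, so
parts (4) and (5) give $s\equiv R[F[g]]\equiv R[F[c~\vec y]]$. In each case the
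expression that replaced $F[g]$ is either the contractum of the redex just
found, or a non-recursive $\tletrec$ that is equivalent to this contractum by
Lemma~\ref{lem:laws}(2).
\end{proof}

\begin{lemma}\label{lem:admin}
There is no infinite sequence of administrative steps.
\end{lemma}
\begin{proof}
Order expressions lexicographically by three numbers. The first counts the
variable occurrences outside abstractions. The second counts the
$\tletrec$-nodes. The third counts the pairs of an application-, $\tseq$- or
$\tcase$-node and a $\tletrec$-node below it. A (cp)-step lowers the first
number. An (llet)-step keeps the first and lowers the second. The other three
rules keep the first two and lower the third.
\end{proof}

\begin{lemma}\label{lem:irred}
An irreducible expression $s$ is a WHNF iff $\den s\neq\emptyset$.
\end{lemma}
\begin{proof}
Write $s=\lrec{\Env}{t}$ as in the needed chain, and let $\rho=\bot_{\Env}$. If
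$s$ is a WHNF, then $\den s=\den h\rho$ contains $(\star,0)$. Otherwise
Remark~\ref{rem:stuck} leaves three cases.
\begin{itemize}
\item $h$ is a free variable. Then $\den h\rho=\emptyset$.
\item $h$ is one of $x_1,\ldots,x_k$. Then each of these variables is bound to
  an $A$-context filled with one of them. Since $A$-contexts preserve
  $\emptyset$, all of them are empty in every approximant of $\rho$. Hence
  $\den h\rho=\emptyset$.
\item $F[h]$ is a clash. Since $\den g\rho=\den h\rho$, we have
  $\den{F[g]}\rho=\den{F[h]}\rho=\emptyset$.
\end{itemize}
In each case Lemma~\ref{lem:basic}(2) carries the empty set back along the chain
to $t$, so $\den s=\emptyset$.
\end{proof}

\begin{theorem}[Adequacy]\label{thm:adequacy}
For every expression $s$, we have $s\con$ iff $\den s\neq\emptyset$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:steps} and Proposition~\ref{prop:logrel}(2,3), a normal order
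step preserves and reflects nonemptiness of the denotation. So $s\con$ implies
$\den s\neq\emptyset$ by Lemma~\ref{lem:irred}.

Conversely, let $\den s\neq\emptyset$, and follow the least cost of a token in
the denotation along the reduction of $s$. Administrative steps leave it
unchanged. Proper steps lower it, by Lemmas~\ref{lem:steps} and~\ref{lem:delay}.
So there are only finitely many proper steps, and the reduction terminates by
Lemma~\ref{lem:admin}. Its last expression has a nonempty denotation, and is a
WHNF by Lemma~\ref{lem:irred}.
\end{proof}

\begin{corollary}\label{cor:sound}\leavevmode
\begin{enumerate}
\item $s\lhd t$ implies $s\lec t$.
\item Each of $s\equiv t$, $s\rhd t$, $s\ev t$ and $s\con t$ implies $s\simc t$.
\item For closed $t$, we have $t\con$ iff $t\ev$.
\end{enumerate}
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:adequacy} with Proposition~\ref{prop:logrel}. For
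$s\con t$ use Lemma~\ref{lem:steps} in addition.
\end{proof}

In particular, if $\vec x$ contains the free variables of $u$, then repeated
contraction gives
\begin{equation}\label{eq:subst}
u\sigma\;\simc\;(\lambda x_1\ldots\lambda x_n.u)~\sigma(x_1)\ldots\sigma(x_n).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{On Similarity in \texorpdfstring{$\LLR$}{LR}}\label{sec:similarity}
In this section we first show that arguments from $\CE$ suffice for testing. We
then show that tests determine $\Vdash$, and deduce the main theorem.

\subsection{Approximation by Expressions from \texorpdfstring{$\CE$}{CE}}
We unroll every $\tletrec$ to depth $k$. The letrec-free expression $s^{(k)}$ is
defined homomorphically on all other constructs, and
\[
(\lrec{\vec x=\vec s}{t})^{(k)}=t^{(k)}[\vec u_{k,k}/\vec x],
\quad\text{where}\quad
\vec u_{k,0}=\vec\Omega,\quad
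\vec u_{k,j+1}=\vec s^{\,(k)}[\vec u_{k,j}/\vec x].
\]
Note that $\FV(s^{(k)})\subseteq\FV(s)$.

\begin{lemma}\label{lem:unroll}
The sets $\den{s^{(k)}}\rho$ increase with $k$, and their union is $\den s\rho$.
\end{lemma}
\begin{proof}
We use induction on $s$, for all $\rho$. The clauses for values and frames are
continuous in the denotations of the subexpressions, as noted in the proof of
Lemma~\ref{lem:basic}. For $\tletrec$ let
$\Phi(\vec d)=\den{\vec s}\rho[\vec x:=\vec d]$, and define $\Phi_k$ likewise
from $\vec s^{\,(k)}$. By the induction hypothesis the continuous maps $\Phi_k$
increase to $\Phi$. The tuples
$\den{\vec u_{k,j}}\rho=\Phi_k^j(\vec\emptyset)$ increase in both $j$ and $k$,
and induction on $j$ gives
$\bigcup_k\Phi_k^j(\vec\emptyset)=\Phi^j(\vec\emptyset)$. So the diagonal
$\den{\vec u_{k,k}}\rho$ increases to the least fixpoint of $\Phi$. The claim
follows from the induction hypothesis for $t$ and Lemma~\ref{lem:basic}(1).
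\end{proof}

\begin{lemma}\label{lem:dense}
If $t$ is closed and $a\subseteq\den t$ is finite, then there is $r\in\CE$ with
$a\subseteq\den r$ and $r\lec t$.
\end{lemma}
\begin{proof}
We use induction on the nesting depth of $a$, where the empty set has depth $0$.
If $a=\emptyset$, take $r=\Omega$, for which $\Omega\lhd t$ holds vacuously.
Otherwise $t\ev v$ by Proposition~\ref{prop:logrel}(1). Then $t\simc v$, and
$a\subseteq\den v$ by \eqref{eq:ev}.

If $v$ is an abstraction, take $r=v^{(k)}$ with $k$ so large that
$a\subseteq\den r$. This is a closed letrec-free abstraction, and $r\lhd v$ by
Lemma~\ref{lem:unroll} and Proposition~\ref{prop:logrel}(3). Hence $r\lec t$.

If $v=c~\vec t$, then each shape of $a$ is $\star$ or of the form $c(\vec b)$
with $b_i\subseteq\den{t_i}$. Let $a_i$ be the union of the sets $b_i$ that
occur in this way. It has smaller depth than $a$, so there is $r_i\in\CE$ with
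$a_i\subseteq\den{r_i}$ and $r_i\lec t_i$. Take $r=c~\vec r$.
\end{proof}

\begin{lemma}\label{lem:ce}
Suppose that $u\theta\con$ implies $u'\theta\con$ for all $\CE$-substitutions
$\theta$. Then $u\sigma\con$ implies $u'\sigma\con$ for all $\sigma$.
\end{lemma}
\begin{proof}
Let $\vec x$ be the free variables of $u$ and $u'$, and let $u\sigma\con$. By
adequacy, $\den u\bot[x_i:=\den{\sigma(x_i)}]_i$ is nonempty. By continuity,
$\den u\bot[x_i:=\overline{a_i}]_i$ is nonempty for some finite sets
$a_i\subseteq\den{\sigma(x_i)}$. Lemma~\ref{lem:dense} provides a
$\CE$-substitution $\theta$ with $a_i\subseteq\den{\theta(x_i)}$ and
$\theta(x_i)\lec\sigma(x_i)$. Then $\den{u\theta}\neq\emptyset$, so
$u\theta\con$, and hence $u'\theta\con$. Finally $u'\theta\lec u'\sigma$ by
\eqref{eq:subst} and precongruence.
\end{proof}

\subsection{Soundness and Completeness of Similarity}
For closed $s,t$ we write $s\sqsubseteq t$ if $K[s]\con$ implies $K[t]\con$ for
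all tests $K$. This relation is preserved when a test is applied to both sides,
and when either side is replaced by a closed $\simc$-equivalent expression.

\begin{lemma}\label{lem:upward}
If $s\sqsubseteq t$ and $s\Vdash p$, then $t\Vdash p$.
\end{lemma}
\begin{proof}
We use induction on $p$, and Corollary~\ref{cor:sound}(2,3). We have $s\ev v$
for some $v$. The empty test gives $t\ev v'$ for some $v'$, and
$v\sqsubseteq v'$. This settles the case $p=\star$.

Let $p=a\mapsto b$ and $r\Vdash a$. Then $(v~r)\Vdash b$ and
$(v~r)\sqsubseteq(v'~r)$, so $(v'~r)\Vdash b$ by the induction hypothesis.

Let $p=c(\vec a)$, so that $v=c~\vec s$ with $s_i\Vdash a_i$. Since
$\isc[v]\ev$, also $\isc[v']\ev$, which forces $v'=c~\vec t$. Now
$s_i\simc\pi_{c,i}[v]\sqsubseteq\pi_{c,i}[v']\simc t_i$, so $t_i\Vdash a_i$ by
the induction hypothesis.
\end{proof}

\begin{maintheorem}\label{thm:main}
${\lec}={\leb^o}$. More precisely, for all expressions $s,t$ the following are
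equivalent:
\begin{enumerate}
\item $s\lec t$;
\item $s\leb^o t$;
\item $s\lei^o t$;
\item $s\theta\lei t\theta$ for all $\CE$-substitutions $\theta$;
\item $s\lhd t$.
\end{enumerate}
\end{maintheorem}
\begin{proof}
(1)$\Rightarrow$(2). By \eqref{eq:subst} we have $s\sigma\lec t\sigma$ for all
$\sigma$. So it suffices to show that $\lec$, on closed expressions, has the
defining property of similarity. Let $u\lec u'$ and $u\con w$. Then $u'\con w'$
for some $w'$. We have $w\simc u\lec u'\simc w'$, and hence $Q[w]\lec Q[w']$ for
all $Q\in\QCE$.

(2)$\Rightarrow$(3). We show by induction on the length of the $\CE$-test $K$
that $u\leb u'$ and $K[u]\con$ imply $K[u']\con$. Since $K$ is an $A$-context,
it preserves $\emptyset$, and adequacy gives $u\con w$ for some $w$. So
$u'\con w'$ with $Q[w]\leb Q[w']$ for all $Q\in\QCE$. If $K$ is empty, we are
done. If $K=K'[Q]$, then $K'[Q[w]]\simc K[u]$ converges. By the induction
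hypothesis, so does $K'[Q[w']]\simc K[u']$.

(3)$\Rightarrow$(4) is trivial.

(4)$\Rightarrow$(5). Let $K$ be a test, and let $K_0$ arise from $K$ by replacing
its arguments by distinct fresh variables. Every $\CE$-substitution turns $K_0$
into a $\CE$-test. So by (4), Lemma~\ref{lem:ce} applies to $K_0[s]$ and
$K_0[t]$. It shows that $K[s\sigma]\con$ implies $K[t\sigma]\con$, for all
$\sigma$. Thus $s\sigma\sqsubseteq t\sigma$. Now let $\sigma\Vdash\rho$. Then
$s\sigma\Vdash\den s\rho$ because $s\lhd s$, and $t\sigma\Vdash\den s\rho$ by
Lemma~\ref{lem:upward}.

(5)$\Rightarrow$(1) is Corollary~\ref{cor:sound}(1).
\end{proof}

By symmetry, mutual similarity coincides with contextual equivalence.

\subsection{Similarity up to \texorpdfstring{$\simc$}{Contextual Equivalence}}
The last variant considered in \cite[Sect.~7]{SSM15} follows from the theorem.

\begin{definition}
Let $\leu$ be the greatest relation $\eta$ on closed expressions with the
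following property. If $s\mathrel\eta t$ and $s\simc v$ for a closed value $v$,
then $t\simc v'$ for a closed value $v'$ such that one of these cases holds:
\begin{enumerate}
\item[(i)] $v$ and $v'$ are abstractions, and $(v~r)\mathrel\eta(v'~r)$ for all
  closed $r$;
\item[(ii)] $v$ is an abstraction, $v'$ is a constructor application, and
  $(v~r)$ converges for no closed $r$;
\item[(iii)] $v=c~\vec s$, $v'=c~\vec t$, and $s_i\mathrel\eta t_i$ for all $i$.
\end{enumerate}
\end{definition}

\begin{corollary}
${\lec}={\leu^o}$.
\end{corollary}
\begin{proof}
Let $s\lec t$ be closed and $s\simc v$. Then $t\ev v'$ with $v\lec v'$. If $v$
is an abstraction, then $(v~r)\lec(v'~r)$ gives (i) or (ii) for
$\eta={\lec}$. Otherwise $\isc$ and $\pi_{c,i}$ give (iii), as in
Lemma~\ref{lem:upward}. With \eqref{eq:subst} this proves
${\lec}\subseteq{\leu^o}$.

For the converse, by Main Theorem~\ref{thm:main} it suffices to show that
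$s\leu t$ and $K[s]\con$ imply $K[t]\con$ for all $\CE$-tests $K$. We use
induction on $K$. We have $s\ev v$, and obtain a value $v'\simc t$. This settles
the empty test. If $K=K'[Q]$, then $Q[v]$ converges, which excludes (ii). In
case (i), $Q$ is an application frame and $Q[v]\leu Q[v']$. In case (iii),
either $Q=\pi_{c,i}$ and $Q[v]\simc s_i\leu t_i\simc Q[v']$, or $Q=\isc$ and
$Q[v]\simc Q[v']$. In all cases $K'[Q[v']]$ converges, by the induction
hypothesis or directly, and hence so does $K[t]$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}\label{sec:conclusion}
We have derived the coincidence of similarity and contextual approximation in
$\LLR$ from one model and one logical relation. The rules of call-by-need enter
only through the three lemmas of Sect.~\ref{sec:adequacy}: each step is an
identity of the model or a contraction in a needed position, the steps of the
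first kind terminate, and irreducible expressions other than WHNFs have an empty
denotation. For another sharing strategy on the same expressions, only these
three facts would have to be checked.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
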